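# A Short Proof for Reachability Games on Extended Vector Addition Systems with States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Jančar and Kučera proved that zero-reachability games on $k$-dimensional extended vector addition systems with states can be solved in $(k-1)$-exponential time. We give a short, self-contained proof based on elementary convexity. It also recovers the later improvement to polynomial time for fixed $k$ and doubly exponential time in general.

## 1 Introduction

A vector addition system with states (VASS) is a finite automaton whose transitions change each of $k$ non-negative counters by $-1$, $0$ or $1$. The *extended VASS games* of Brázdil, Jančar and Kučera [1] add two features.

(1) A transition may carry the symbol $\omega$ in a component, which lets the mover raise that counter by any amount.

(2) Each control state is owned by one of two players. Player $\Diamond$ tries to bring some counter to zero, and player $\Box$ tries to prevent this forever.

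Larger counters can only help player $\Box$, so his winning region is determined by its finite set $\mathit{Min}_\Box$ of minimal elements. The main theorem of [1] (Theorem 12 there) says that $\mathit{Min}_\Box$ is computable in $(k-1)$-exponential time, where $0$-exponential means polynomial.

**Our contribution** is a simpler proof of this theorem. For a game of size $m$, each of the following is done in time $m^{2^{O(k^3)}}$:

(a) deciding the winner in a given configuration;

(b) computing $\mathit{Min}_\Box$, and hence both winning regions;

(c) computing finitely described winning strategies for both players.

The bound is polynomial for every fixed $k$, so it implies the bound of [1].

**A proof outline for (a)–(b).** It suffices to bound the entries of $\mathit{Min}_\Box$, because we can then truncate the counters and solve a finite game. The set $\mathit{Min}_\Box$ gives a finite *invariant*, that is, a finite set in which player $\Box$ can keep the play if he may discard surplus. We show by induction on the dimension that every finite invariant can be replaced by a small one.

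The points of an invariant that are extreme in an integer direction $\lambda$ form an invariant of a game with one dimension fewer. We shrink it by induction, and obtain a small piece which works for all directions near $\lambda$. By Dirichlet's approximation theorem, every direction is served by such a piece. We place the pieces on a large sphere, each in its own direction, take convex hulls, and add one common convex set. The result is a small invariant.

This bounds the counter values that player $\Box$ needs when all counters may be large. A standard induction on the number of small counters finishes the proof.

**Related work.** The proof in [1] bounds the depth of self-covering trees, using small solutions of integer linear systems and an induction on the choices of player $\Diamond$. It then establishes counterless strategies for that player and computes minimal symbolic configurations level by level. A separate analysis of one-counter games removes the last exponential.

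Chaloupka [2] obtained polynomial time for two-dimensional VASS. For games without $\omega$, Jurdziński, Lazić and Schmitz [7] obtained polynomial time in every fixed dimension and a **2-EXPTIME** bound in general, which matches the lower bound of [5]. Colcombet, Jurdziński, Lazić and Schmitz [4] extended this approach to $\omega$-transitions. So our complexity bounds are not new, and our exponents are worse than those of [7].

The closest result to our key Lemma 3 is the *small hypercube property* of [7]. Its proof colours the game by a hierarchy of perfect half-spaces, introduces a first-cycle game, and converts the strategies of both players back to the original game. We start instead from an invariant that is already known to be finite, and only have to shrink it. Our proof of (a)–(b) therefore needs no analysis of cycles, no integer programming, no strategy for player $\Diamond$, and no special case for one counter.

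To our knowledge the proof of Lemma 3 is new, but several ingredients are borrowed. Examining a game one direction at a time is the method of [3, 7]. Replacing a real direction by a short integer one through simultaneous approximation is familiar from Frank and Tardos [6]. The convexity identity in Lemma 10 goes back to Schneider [10], and Le Roux, Pauly and Raskin [8] used it, with the same proof, to remove convex hulls in games without control states. The loops in the proof of Lemma 4 follow the reductions of [7, 4]. Lemma 6 is Rackoff's induction [9] as adapted to games in [1, 7]. The argument for (c) is essentially that of [1], and is not used for (a)–(b).

## 2 Definitions

Vectors are compared componentwise, $|\cdot|$ is the Euclidean norm, and $\bar c$ is the vector $(c,\dots,c)$. The vector $v\wedge B$ arises from $v$ by replacing every component above $B$, including $\omega$, with $B$. We put $n+\omega=\omega$. For $I\subseteq\{1,\dots,k\}$, we write $v_I$ for the restriction of $v$ to $I$. For $a\in\mathbb N^I$ and $c\in\mathbb N$, the vector $[a,c]\in\mathbb N^k$ equals $a$ on $I$ and $c$ elsewhere.

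**Definition 1 (eVASS game).** *An* eVASS game *$\mathcal M$ of dimension $k\ge1$ has a finite nonempty set $Q=Q_\Box\uplus Q_\Diamond$ of states and a finite set $T$ of transitions $p\xrightarrow{d}q$, where $d\in\{-1,0,1,\omega\}^k$. Every state has an outgoing transition. The* size *of $\mathcal M$ is $m=|Q|+|T|+k$.*

In a configuration $pv\in Q\times\mathbb N^k$, the owner of $p$ picks a transition $p\xrightarrow{d}q$ and replaces each $\omega$ in $d$ by a non-negative integer. The resulting vector is added to $v$, which must stay in $\mathbb N^k$, and the state becomes $q$. Player $\Diamond$ wins a play if it contains a configuration with a zero counter. Otherwise player $\Box$ wins.

Let $\mathit{Win}_\Box$ be the set of configurations where player $\Box$ has a winning strategy. It is the largest set of configurations with positive counters in which he can keep the play. It is upwards closed, since he can ignore a surplus. By Dickson's lemma, its set $\mathit{Min}_\Box$ of minimal elements is finite. Upward closure also shows that the best value of $\omega$ for player $\Diamond$ is $0$, so we assume that his transitions contain no $\omega$. A state $p$ is *viable* if $pv\in\mathit{Win}_\Box$ for some $v$.

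## 3 Solving eVASS games with zero-reachability objectives

The main theorem rests on three lemmas, which are proved in Appendix A. The first concerns graphs without $\omega$ and without any positivity constraint.

**Definition 2 (invariant).** *An* arena *of dimension $k\ge0$ is a finite directed multigraph with vertex set $V=V_\Box\uplus V_\Diamond$ and edge labels in $\{-1,0,1\}^k$. Vertices without outgoing edges are allowed. A* family *$X$ assigns a nonempty bounded set $X_p\subseteq\mathbb R^k$ to every vertex $p$. Its* radius *is the supremum of the norms of its points. It is an* invariant *if, for all $p\in V$ and $x\in X_p$,*

- *if $p\in V_\Box$, then $x+d\in X_q$ for some edge $p\xrightarrow{d}q$;*
- *if $p\in V_\Diamond$, then $x+d\in X_q$ for every edge $p\xrightarrow{d}q$.*

Put $f(k)=42^k\,k!$.

**Lemma 3.** *Let $n\ge\max\{|V|,k,2\}$ be an integer. If a $k$-dimensional arena has an invariant consisting of finite subsets of $\mathbb Z^k$, then it has an invariant of radius at most $n^{f(k)}$.*

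The small invariant need not be finite or integral.

Now fix a $k$-dimensional eVASS game $\mathcal M$ of size $m$. If we add loops that decrement the counters and loops that implement $\omega$, then $\mathit{Min}_\Box$ extends to a finite invariant. Shrinking it gives the following.

**Lemma 4.** *If $p$ is viable, then $p\bar c\in\mathit{Win}_\Box$ for $c=m^{3f(k)}$.*

It remains to deal with configurations in which some counters are small.

**Definition 5.** *A number $B\in\mathbb N$ is* sufficient *for $I\subseteq\{1,\dots,k\}$ if $pv\in\mathit{Win}_\Box$ always implies $p[v_I\wedge B,\,B]\in\mathit{Win}_\Box$.*

By upward closure, if $B$ is sufficient for $I$, then so is every larger number.

**Lemma 6.** *If $B\ge m$ is sufficient for every proper subset of $I$, then $B^{10kf(k)}$ is sufficient for $I$.*

**Theorem 7.** *The set $\mathit{Min}_\Box$ is computable in time $m^{2^{O(k^3)}}$. This is polynomial for every fixed $k$ and doubly exponential in general. In particular, $\mathit{Min}_\Box$ is computable in $(k-1)$-exponential time.*

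*Proof.* The hypothesis of Lemma 6 holds vacuously for $I=\emptyset$ and $B=m$. By induction on $|I|$, the number
$$B=m^{(10kf(k))^{k+1}}=m^{2^{O(k^3)}}$$
is sufficient for every $I$. Taking $I=\{1,\dots,k\}$, we get
$$pv\in\mathit{Win}_\Box\iff p(v\wedge B)\in\mathit{Win}_\Box. \tag{1}$$

Start with $U=Q\times\{1,\dots,B\}^k$. Call a transition $p\xrightarrow{d}q$ *admissible* at $pv$ if $q((v+d)\wedge B)\in U$. As long as possible, delete from $U$ a $\Box$-configuration with no admissible transition, or a $\Diamond$-configuration with an inadmissible one. This takes time polynomial in $mB^k$.

By (1) and upward closure, no element of $\mathit{Win}_\Box$ is ever deleted. Conversely, player $\Box$ can keep the play in the upward closure of the final set $U$, by taking admissible transitions and using $B$ for $\omega$. Hence $U=\mathit{Win}_\Box\cap(Q\times\{1,\dots,B\}^k)$. By (1), the minimal elements of $U$ form $\mathit{Min}_\Box$. ∎

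The winner in $pv$ is found by testing whether $p(v\wedge B)\in U$. This gives (a) and (b).

### 3.1 Winning strategies

The same number $B$ limits what the players need to know about the counters.

**Theorem 8.** *Player $\Box$ has a strategy that wins in every configuration of $\mathit{Win}_\Box$, and player $\Diamond$ has one that wins in every other configuration, such that the choice made in $pv$ depends only on $p(v\wedge B)$. Both are computable in time $m^{2^{O(k^3)}}$.*

## 4 Conclusions, future work

The difficulty of the theorem lies in Lemma 3, which follows from textbook convexity and one use of Dirichlet's theorem. The price is the exponent $f(k)=2^{O(k\log k)}$, where [7] has $O(k^3)$. This does not affect the complexity classes in Theorem 7. It would be interesting to know whether a more economical placement of the pieces gives a polynomial exponent with an equally short proof.

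## References

1. T. Brázdil, P. Jančar, A. Kučera. Reachability games on extended vector addition systems with states. ICALP 2010. Statement numbers refer to the arXiv version of February 2010.
2. J. Chaloupka. Z-reachability problem for games on 2-dimensional vector addition systems with states is in P. *Fundamenta Informaticae* 123, 2013.
3. K. Chatterjee, Y. Velner. Hyperplane separation technique for multidimensional mean-payoff games. CONCUR 2013. arXiv:1210.3141.
4. T. Colcombet, M. Jurdziński, R. Lazić, S. Schmitz. Perfect half space games. LICS 2017. arXiv:1704.05626.
5. J.-B. Courtois, S. Schmitz. Alternating vector addition systems with states. MFCS 2014.
6. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
7. M. Jurdziński, R. Lazić, S. Schmitz. Fixed-dimensional energy games are in pseudo-polynomial time. ICALP 2015. arXiv:1502.06875.
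8. S. Le Roux, A. Pauly, J.-F. Raskin. Minkowski games. arXiv:1609.07048, 2016.
9. C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoretical Computer Science* 6, 1978.
10. R. Schneider. A measure of convexity for compact sets. *Pacific Journal of Mathematics* 58(2), 1975.

# A Proofs

## A.1 A proof of Lemma 3

We use three classical facts about $\mathbb R^k$, where $k\ge1$.

- *Separation.* If $P$ and $H$ are nonempty compact convex sets and $\max_{x\in P}\theta\cdot x\le\max_{x\in H}\theta\cdot x$ for all $\theta\ne0$, then $P\subseteq H$.
- *Carathéodory.* Every point of the convex hull of a set $A$ is a convex combination of $k+1$ points of $A$.
- *Dirichlet.* For every $\mu\in\mathbb R^k$ and integer $N\ge1$, there are $j\in\{1,\dots,N^k\}$ and $\lambda\in\mathbb Z^k$ with $|j\mu_i-\lambda_i|\le1/N$ for all $i$.

Given a family $X$ and a vector $\theta\ne0$, put $h_p(\theta)=\sup_{x\in X_p}\theta\cdot x$. An edge $p\xrightarrow{d}q$ is *$\theta$-good* if $h_p(\theta)+\theta\cdot d\le h_q(\theta)$. The family is *$\theta$-stable* if every $\Box$-vertex has a $\theta$-good outgoing edge and all edges leaving $\Diamond$-vertices are $\theta$-good. Equivalently,
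$$h_p(\theta)\le\max_{p\xrightarrow{d}q}\bigl(h_q(\theta)-\theta\cdot d\bigr)\quad\text{for }p\in V_\Box,$$
and the same holds with $\min$ for $p\in V_\Diamond$. Here $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

An invariant is $\theta$-stable for every $\theta$, and stability depends only on the direction of $\theta$. The right-hand sides above are monotone in $h$ and commute with adding a constant. Hence $\theta$-stability is preserved by translating all sets by the same vector, and by vertexwise unions of any number of families, provided the union is bounded.

The first auxiliary lemma glues together families that are stable only locally.

**Lemma 9.** *Let $E,r>0$. Suppose that for every unit vector $\mu$ there is a family $Y^\mu$ of radius at most $E$ which is $\theta$-stable for all unit vectors $\theta$ with $|\theta-\mu|\le r$. Then some family of radius at most $E+4E/r^2$ is stable in all directions.*

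*Proof.* Put $R=4E/r^2$ and
$$Z_p=\bigcup_{|\mu|=1}\,(R\mu+Y^\mu_p).$$
Fix a unit vector $\theta$. The points $z$ of $R\theta+Y^\theta_p$ satisfy $\theta\cdot z\ge R-E$. If $|\theta-\mu|>r$, then $\theta\cdot\mu<1-r^2/2$, so the points $z$ of $R\mu+Y^\mu_p$ satisfy $\theta\cdot z<R-2E+E=R-E$. Omitting all such $\mu$ from the union therefore changes no value $h_p(\theta)$. What remains is a union of translates of $\theta$-stable families. ∎

The second turns a stable family into an invariant.

**Lemma 10.** *If a family of radius at most $\rho$ is stable in all directions, then there is an invariant of radius at most $\rho+k|V|(\rho+\sqrt k)$.*

*Proof.* Let $P_p$ be the closed convex hull of the set at $p$. For $p\in V_\Box$, let
$$A_p=\bigcup_{p\xrightarrow{d}q}(P_q-d),$$
and let $H_p$ be the convex hull of this compact set. By stability and separation, $P_p\subseteq H_p$ for $p\in V_\Box$, and $P_p+d\subseteq P_q$ for every edge $p\xrightarrow{d}q$ with $p\in V_\Diamond$.

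By Carathéodory's theorem, a point of $H_p+kH_p=(k+1)H_p$ has the form $\sum_{i=0}^k\alpha_ia_i$, where $a_i\in A_p$, $\alpha_i\ge0$ and $\sum_i\alpha_i=k+1$. Some $\alpha_i$ is at least $1$, and subtracting that $a_i$ leaves a point of $kH_p$. Thus
$$H_p+kH_p=A_p+kH_p.$$

Let $K$ be the Minkowski sum $\sum_{p\in V_\Box}kH_p$. For $p\in V_\Box$ we get $P_p+K\subseteq H_p+K=A_p+K$. For an edge leaving $p\in V_\Diamond$ we get $P_p+K+d\subseteq P_q+K$. So the sets $P_p+K$ form an invariant, and its radius is as claimed. ∎

*Proof of Lemma 3.* We use induction on $k$. For $k=0$ every family has radius $0$. Let $k\ge1$, and let $X$ be a finite integer invariant of an arena $G$. Put $D=n^{f(k-1)}\ge n$ and $E=3D^2$.

**Claim.** *For every nonzero $\lambda\in\mathbb Z^k$ there is a family $Y$ of radius at most $E$ which is $\theta$-stable whenever $|\theta-\lambda|\le1/(3E)$.*

*Passing to a face.* Let $s_p=\max_{x\in X_p}\lambda\cdot x$, and let $F_p$ be the set of points of $X_p$ attaining this maximum. Call an edge $p\xrightarrow{d}q$ *tight* if $s_p+\lambda\cdot d=s_q$, and *slack* if $s_p+\lambda\cdot d<s_q$. Obtain an arena $G_\lambda$ from $G$ as follows. Every $\Box$-vertex with a slack outgoing edge becomes a $\Diamond$-vertex without outgoing edges. Every other vertex keeps just its tight outgoing edges.

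If $x\in F_p$ and $x+d\in X_q$ for an edge $p\xrightarrow{d}q$, then either this edge is slack, or it is tight and $x+d\in F_q$. Hence $F$ is an invariant of $G_\lambda$, and every edge leaving a $\Diamond$-vertex of $G$ is tight or slack.

Choose $\ell$ with $|\lambda_\ell|$ maximal, and let $x'$ denote $x$ without its $\ell$-th coordinate. Delete this coordinate from $F$ and from the labels of $G_\lambda$. By the induction hypothesis, the resulting arena has an invariant $Y'$ of radius at most $D$.

*Lifting back.* Let $w=\sum_i|\lambda_i|$, so that $|\lambda\cdot d|\le w$ for all labels $d$. Sort the integers $s_p$, shrink every gap larger than $w+1$ between consecutive values to $w+1$, and shift the least value to $0$. This gives integers $c_p$ with
$$0\le c_p\le n(w+1)\le2nk|\lambda_\ell|.$$
Each difference $s_q-s_p$ is either unchanged, or keeps its sign and stays larger than $w$ in absolute value. Therefore $c_q-c_p-\lambda\cdot d$ is $0$ on tight edges and at least $1$ on slack edges. Define
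$$Y_p=\{y\in\mathbb R^k\mid y'\in Y'_p\text{ and }\lambda\cdot y=c_p\}.$$
Solving for $y_\ell$ gives $|y_\ell|\le2nk+(k-1)D$. So $Y$ has radius at most $2nk+kD\le E$.

*Stability.* A tight edge maps the hyperplane $\lambda\cdot y=c_p$ to the hyperplane $\lambda\cdot y=c_q$. Hence $Y$ is an invariant of $G_\lambda$, and so it is $\theta$-stable in $G_\lambda$ for every $\theta$. To get $\theta$-stability in $G$, it remains to check that all slack edges are $\theta$-good for $Y$. If $|\theta-\lambda|\le1/(3E)$, then a slack edge satisfies
$$h_q(\theta)-h_p(\theta)-\theta\cdot d\;\ge\;(c_q-c_p-\lambda\cdot d)-|\theta-\lambda|\,(2E+|d|)\;\ge\;0,$$
because $|d|\le E$. This proves the claim.

Now put $N=6kE$ and $r=N^{-k-1}$. For a unit vector $\mu$, Dirichlet's theorem gives $1\le j\le N^k$ and $\lambda\in\mathbb Z^k$ with $|j\mu-\lambda|\le k/N=1/(6E)$. Here $\lambda\ne0$, since $|j\mu|\ge1$. If $|\theta-\mu|\le r$, then
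$$|j\theta-\lambda|\le\frac1N+\frac1{6E}\le\frac1{3E}.$$
So the family that the claim gives for $\lambda$ can serve as $Y^\mu$ in Lemma 9.

Lemma 9 yields a family of radius at most $\rho=5EN^{2k+2}$ that is stable in all directions. Lemma 10 then yields an invariant of radius at most $3D^2\rho=45D^4N^{2k+2}$. Since $D\ge2$, we have $45\le D^6$ and $N\le18D^3\le D^8$. The radius is thus at most $D^{16k+26}\le D^{42k}=n^{f(k)}$. ∎

## A.2 A proof of Lemma 4

We build an arena on the viable states, which keep their owners. For every transition $t:p\xrightarrow{d}q$ between viable states, add two $\Box$-vertices $t^+,t^-$ and the edges
$$p\xrightarrow{d^\circ}t^+\xrightarrow{\bar0}t^-\xrightarrow{\bar0}q,$$
where $d^\circ$ is $d$ with $0$ in place of $\omega$. Let $e_\ell$ be the $\ell$-th standard basis vector. Give $t^+$ a loop labelled $e_\ell$ for each $\ell$ with $d_\ell=\omega$, and give $t^-$ a loop labelled $-e_\ell$ for every $\ell$. All transitions leaving a viable $\Diamond$-state lead to viable states, so all of them are represented.

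For viable $p$, let $X_p=\{x\mid px\in\mathit{Min}_\Box\}$. For each $x\in X_p$, consider one move from $px$ into $\mathit{Win}_\Box$ if $p\in Q_\Box$, and each of the finitely many moves if $p\in Q_\Diamond$. Such a move uses some transition $t$ and leads to some $qu$ with $u\ge y\in X_q$. Fix a walk in the arena that imitates it: start at $p$ with value $x$, raise the value to $u$ at $t^+$, lower it to $y$ at $t^-$, and go to $q$.

For each $t$ with target $q$, let $X_{t^+}$ and $X_{t^-}$ consist of $X_q$ together with the values that the fixed walks take at the respective vertex. Then $X$ is a finite integer invariant. Lemma 3 with $n=2m$ gives an invariant $Y$ of radius at most $\rho=(2m)^{f(k)}$.

In a configuration $pv$ of $\mathcal M$, player $\Box$ now maintains a point $y\in Y_p$ with
$$v\ge y+\overline{\rho+1},$$
which keeps all counters positive. This is possible initially if all counters equal $m^{3f(k)}\ge2\rho+1$.

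The next transition $t:p\xrightarrow{d}q$ is chosen either by player $\Diamond$, or by player $\Box$ according to $Y$. In both cases $y+d^\circ\in Y_{t^+}$. Continue from there along edges that keep the value in $Y$. The loops at $t^+$ increase the sum of the coordinates, those at $t^-$ decrease it, and $Y$ is bounded. So the walk reaches $q$, with some value $z\in Y_q$. Player $\Box$ replaces an $\omega$ in component $\ell$ by the number of times the loop $e_\ell$ was taken. The counters then change by at least $z-y$, and the inequality is preserved. ∎

## A.3 A proof of Lemma 6

We define an eVASS game $\mathcal M_I$ that also records the counters of $I$ in its state, until one of them reaches $0$ or $B$. Its states are the pairs $(p,a)\in Q\times\{0,\dots,B\}^I$, owned by the owner of $p$. Such a state is *inner* if $0<a_\ell<B$ for all $\ell\in I$.

- An inner state has a transition $(p,a)\xrightarrow{d}(q,(a+d_I)\wedge B)$ for every transition $p\xrightarrow{d}q$ of $\mathcal M$.
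- Any other state has just a loop. It is labelled $\bar0$ if $p[a,B]\in\mathit{Win}_\Box$, and $-\bar1$ otherwise.

The set $\mathit{Win}_\Box$ always refers to $\mathcal M$. We need two observations.

(i) *If $pv\in\mathit{Win}_\Box$, then $(p,v_I\wedge B)$ is viable in $\mathcal M_I$.*

Starting with counters $v$, player $\Box$ plays as in $\mathcal M$ and stays in $\mathit{Win}_\Box$. By upward closure, he may always use values of at least $B$ for $\omega$. Suppose the play reaches a first non-inner state $(q,a)$, with counters $u$. Then $qu\in\mathit{Win}_\Box$ and $a=u_I\wedge B$. As $u$ is positive, $a_\ell=B$ for some $\ell\in I$. Since $B$ is sufficient for $I\setminus\{\ell\}$, we get $q[a,B]\in\mathit{Win}_\Box$. So the loop is labelled $\bar0$, and player $\Box$ wins.

(ii) *If player $\Box$ wins $\mathcal M_I$ from $(p,a)\bar c$, then $p[a,B+c]\in\mathit{Win}_\Box$.*

He copies his winning strategy to $\mathcal M$, except that he uses $B$ for every $\omega$ in a component of $I$. While the state of $\mathcal M_I$ is inner, the counters of $I$ in $\mathcal M$ equal the recorded values, and the other counters exceed those of $\mathcal M_I$ by $B$. So all are positive. If a non-inner state $(q,b)$ is reached, its loop is labelled $\bar0$, because the strategy is winning. The configuration of $\mathcal M$ is then at least $q[b,B]\in\mathit{Win}_\Box$, and he wins from there.

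The size of $\mathcal M_I$ is at most $m(B+1)^k\le B^{3k}$. Let $c=B^{9kf(k)}$ and $pv\in\mathit{Win}_\Box$. By (i), Lemma 4 for $\mathcal M_I$, and (ii), we get $p[v_I\wedge B,\,B+c]\in\mathit{Win}_\Box$. Since $B+c\le B^{10kf(k)}$, the lemma follows by upward closure. ∎

## A.4 A proof of Theorem 8

In $pv\in\mathit{Win}_\Box$, player $\Box$ takes a transition admissible at $p(v\wedge B)$ and uses $B$ for $\omega$. This keeps the play in $\mathit{Win}_\Box$. For player $\Diamond$ we use the merging argument of [1], which we prove for completeness.

**Lemma 11.** *In every eVASS game, one can delete all but one outgoing transition of each $\Diamond$-state without changing the set of viable states.*

*Proof.* Split the transitions leaving a $\Diamond$-state $s$ into two nonempty parts, and let $\mathcal N_1,\mathcal N_2$ be the games that keep one part each. Viable states stay viable in both. By induction, it suffices to show that one of the two games has no new viable state.

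If $s$ is not viable in $\mathcal N_i$, then winning strategies of player $\Box$ in $\mathcal N_i$ never visit $s$. They therefore also win in the original game.

Otherwise he wins from some $su^1$ in $\mathcal N_1$ and from some $su^2$ in $\mathcal N_2$. Then he wins the original game from $s(u^1+u^2)$ by maintaining one play of each game. Whenever player $\Diamond$ leaves $s$ by a transition of $\mathcal N_i$, he resumes the $i$-th play until the next visit to $s$. The counters are always the sum of those of the two plays, so they stay positive. Consequently, if he wins $\mathcal N_1$ from $pv$, then he wins the original game from $p(v+u^1+u^2)$, by switching strategies at the first visit to $s$. ∎

Construct the games $\mathcal M_I$ with the number $B$ of Theorem 7. By (i), (ii) and (1),
$$(p,a)\text{ is viable in }\mathcal M_I\iff p[a,B]\in\mathit{Win}_\Box. \tag{2}$$
Let $\mathcal M'_I$ be the result of applying Lemma 11 to $\mathcal M_I$. At each split, Theorem 7 tells us which part to keep, so all these games are computable in time $m^{2^{O(k^3)}}$. Player $\Diamond$ has no choices in $\mathcal M'_I$. Hence every successor of a non-viable state is non-viable, and every play from a non-viable state reaches a zero counter.

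Fix a linear order on the subsets of $\{1,\dots,k\}$ that extends inclusion. For $pv\notin\mathit{Win}_\Box$ with positive counters, let its *type* be the first $I$ such that $p[v_I\wedge B,B]\notin\mathit{Win}_\Box$. The type exists by (1), and depends only on $p(v\wedge B)$. We have $v_\ell<B$ for all $\ell\in I$, since otherwise $I\setminus\{\ell\}$ would qualify. So $(p,v_I)$ is inner, and it is non-viable by (2). If $p\in Q_\Diamond$, player $\Diamond$ takes the transition that this state keeps in $\mathcal M'_I$.

Consider a move of either player that is consistent with this strategy. Say it leads from $pv$, of type $I$, to $qu$ with positive counters. It corresponds to a transition of $\mathcal M'_I$ into a non-viable state $(q,b)$ with $u_I\wedge B\le b$. By (2), $q[b,B]\notin\mathit{Win}_\Box$. By (1) and upward closure, $qu\notin\mathit{Win}_\Box$ and its type is no later than $I$. If $b_\ell=B$ for some $\ell\in I$, then $I\setminus\{\ell\}$ qualifies, and the type is strictly earlier. Otherwise $b=u_I$.

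In a play that never reaches a zero counter, the type would thus eventually be a constant $I$. The rest of that play would be a play of $\mathcal M'_I$ from a non-viable state with all counters positive, which is impossible. ∎
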